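\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\ex}{ex}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Erd\H{o}s--Rothschild problem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $k$-uniform hypergraph whose Tur\'an problem is perfectly stable. For all large $r$ and $n$, we show that the $F$-extremal hypergraphs are the only $n$-vertex hypergraphs with the largest number of $r$-edge colorings without a rainbow copy of $F$. The same holds for monochromatic copies when $r\in\{2,3\}$. In quantitative form, each of these statements is equivalent to perfect stability. For complete $k$-uniform hypergraphs on $k+1$ vertices, whose Tur\'an numbers are unknown, we show that the maximum in the rainbow problem is $r^{\ex(n,F)+o(n^k)}$ for large $r$; twelve colors suffice for the tetrahedron. We also disprove two conjectures of Contiero, Hoppen, Lefmann and Odermann.
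\end{abstract}

\maketitle

\section{Introduction}

In 1974, Erd\H{o}s and Rothschild~\cite{Erd} asked which $n$-vertex graph has the most $2$-edge colorings without a monochromatic triangle. A triangle-free graph may be colored at will, so the question is whether additional edges can ever pay for the constraints that they bring. We study this question for hypergraphs.

Let $F$ be a $k$-uniform hypergraph (a \emph{$k$-graph}), $k\ge2$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $F$-free $k$-graph on $n$ vertices, the $k$-graphs attaining it are \emph{$F$-extremal}, and $\pi(F)=\lim\ex(n,F)/\binom nk$. A \emph{pattern} $P$ of $F$ is a partition of its edge set. It is \emph{monochromatic} if it has one class and \emph{rainbow} if all classes are singletons. A coloring of the edges of a $k$-graph $H$ with colors from $[r]=\{1,\dots,r\}$ is \emph{$(F,P)$-free} if it partitions no copy of $F$ according to $P$. Let $c_{r,(F,P)}(H)$ count these colorings, and let $c_{r,(F,P)}(n)$ be the maximum over all $H$ with $n$ vertices. For the rainbow pattern we write $c_{r,F^R}$. Coloring an $F$-extremal $k$-graph gives
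\begin{equation}\label{eq:trivial}
c_{r,(F,P)}(n)\ge r^{\ex(n,F)}.
\end{equation}

For complete graphs and large $n$, equality holds in the monochromatic case with $r\in\{2,3\}$, by work of Yuster~\cite{Yus} and of Alon, Balogh, Keevash and Sudakov~\cite{ABKS}. Balogh~\cite{Bal} treated the other patterns for $r=2$, and Hoppen, Lefmann and Odermann~\cite{HLO} the rainbow pattern for large $r$. Sharp ranges of $r$ for small cliques were found in~\cite{BL,HHMS}, and general frameworks for complete graphs were developed in~\cite{GPPS,PS}.

For $k\ge3$, exact results have been obtained one family at a time. In the monochromatic case with $r\in\{2,3\}$, the bound~\eqref{eq:trivial} is always tight up to a factor $r^{o(n^k)}$~\cite{LPS}, and it is exact for the Fano plane~\cite{LPRS} and for expanded complete graphs and fans~\cite{LP}. In the rainbow case, Contiero, Hoppen, Lefmann and Odermann~\cite{CHLO} proved equality for the Fano plane and large $r$. Their passage from stability to an exact result uses the structure of the Fano plane. They conjectured that their theorem holds for every \emph{linear} $F$ (any two edges share at most one vertex) with $\pi(F)>0$.

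Our main result carries out this passage for arbitrary hypergraphs, linear or not, under a hypothesis that does not mention colors. Fix $\ell\ge2$ and a set $\J$ of vectors of $\ell$ nonnegative integers with sum $k$. Given a partition $\V=(V_1,\dots,V_\ell)$, possibly with empty classes, the \emph{type} of a set $e$ is $(|e\cap V_1|,\dots,|e\cap V_\ell|)$. Let $K_\V$ be the $k$-graph of all sets whose type is in $\J$. If $|V_i|=x_in$, then $K_\V$ has $(p(x)+O(1/n))\binom nk$ edges, where
\[
p(x)=\sum_{I\in\J}\frac{k!}{I_1!\cdots I_\ell!}\,x_1^{I_1}\cdots x_\ell^{I_\ell}.
\]
We call $\J$ \emph{admissible} if $p$ has a unique maximum point $y$ among probability vectors, and all $y_i$ are positive. We identify hypergraphs with their edge sets. For an $n$-vertex $k$-graph $H$ put
\[
b(n)=\max_\V|K_\V|\qquad\text{and}\qquad d(H)=\min_\V|H\triangle K_\V|,
\]
where $\V$ ranges over the partitions of $V(H)$.

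\begin{definition}
Suppose that $\J$ is admissible and that every $K_\V$ is $F$-free. Then $F$ is \emph{perfectly stable} with respect to $\J$ if there is $\alpha>0$ such that, for large $n$, every $F$-free $n$-vertex $k$-graph $G$ satisfies $|G|\le b(n)-\alpha\,d(G)$.
\end{definition}

This is the form of stability proved by F\"uredi~\cite{Fur} for complete graphs and used by Norin and Yepremyan~\cite{NY} for hypergraphs. The name comes from~\cite{PST}.

\begin{theorem}\label{thm:main}
Suppose that $\J$ is admissible and that every $K_\V$ is $F$-free. If $F$ is perfectly stable, then there is $r_0$ such that the following holds in each of the cases
\begin{itemize}
\item[(a)] $P$ is rainbow and $r\ge r_0$;
\item[(b)] $P$ has at most two classes and $r=2$;
\item[(c)] $P$ is monochromatic and $r=3$.
\end{itemize}
There are $\kappa>0$ and $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices satisfies
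\begin{equation}\label{eq:main}
c_{r,(F,P)}(H)\le r^{\,b(n)-\kappa\,d(H)}.
\end{equation}
In particular, $c_{r,(F,P)}(H)\le r^{\ex(n,F)}$, with equality if and only if $H$ is $F$-extremal.

Conversely, if~\eqref{eq:main} holds for some $P$, $r\ge2$ and $\kappa>0$ and all large $H$, then $F$ is perfectly stable.
\end{theorem}

Perfect stability follows from \emph{degree-stability}, the hypergraph analogue of the Andr\'asfai--Erd\H{o}s--S\'os theorem (Lemma~\ref{lem:degree}). The latter is known in many cases; see~\cite{LMR} and~\cite[Table~1]{HLZ}. Recall that the \emph{expansion} of a graph is obtained by adding $k-2$ new vertices to each edge. The \emph{generalized triangle} $T_k$ has edges $[k]$, $[k-1]\cup\{k+1\}$ and $\{k,\dots,2k-1\}$.

\begin{corollary}\label{cor:examples}
The conclusions of Theorem~\ref{thm:main} hold for color-critical graphs of chromatic number greater than $k$ and their $k$-uniform expansions, for the Fano plane, for the $4$-graph $\{1234,1235,1236,4567\}$, and for $T_3$, $T_4$, $T_5$ and $T_6$.
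\end{corollary}

Our second result needs no information on the Tur\'an problem. Let $K_t^{(k)}$ be the complete $k$-graph on $t$ vertices. No value $\pi(K_t^{(k)})$ with $t>k\ge3$ is known, and neither is $\pi(K_4^-)$, where $K_4^-$ is the $3$-graph with four vertices and three edges.

\begin{theorem}\label{thm:simplex}
Let $r\ge2$ be fixed.
\begin{itemize}
\item[(a)] If $F=K_{k+1}^{(k)}$ and $r\ge k^{k^k/k!}$, then $c_{r,F^R}(n)=r^{\ex(n,F)+o(n^k)}$.
\item[(b)] For the tetrahedron $K_4^{(3)}$, the same holds for every $r\ge12$.
\item[(c)] If $F$ has three edges, then $c_{r,F^R}(n)=2^{o(n^k)}\max\{2^{\binom nk},r^{\ex(n,F)}\}$. In particular, for $F=K_4^-$ we have $c_{r,F^R}(n)=r^{\ex(n,F)+o(n^3)}$ if and only if $r\ge12$.
\end{itemize}
\end{theorem}

Some hypothesis on $F$ is needed in these theorems: the conjecture of~\cite{CHLO} quoted above fails for every $k$. The same authors also conjectured that, if $F$ is linear with $\pi(F)=0$ and $P$ has at least three classes, then $K_n^{(k)}$ maximizes $c_{r,(F,P)}$ for large $n$. We disprove this with a forest.

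The paper is organized as follows. Section~\ref{sec:tools} collects tools. In Section~\ref{sec:lists} we prove the analogue of~\eqref{eq:main} for colorings chosen freely from lists. In Section~\ref{sec:main} we transfer it to all colorings. The main idea is to group the edges in which $H$ differs from $K_\V$ into links of sets of all sizes, and to show that each such link loses entropy, either inside itself or on the edges around it. Sections~\ref{sec:simplex} and~\ref{sec:counter} contain the proof of Theorem~\ref{thm:simplex} and the counterexamples. We end with open problems.

\section{Notation and tools}\label{sec:tools}

When $F$, $P$ and $r$ are fixed, we call $(F,P)$-free colorings \emph{valid}. Logarithms and the entropy $\HH$ are taken to base $r$. A \emph{list assignment} $L$ of $H$ gives each edge a nonempty set $L(e)\subseteq[r]$. It is \emph{safe} if every coloring from the lists is valid, and its \emph{weight} is $w(L)=\sum_e\log|L(e)|$.

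\subsection{Entropy and sampling}
For a random coloring $\chi$ and a set $E$ of edges, let $\chi_E$ be the restriction of $\chi$ to $E$. The \emph{deficiency} of $E$ given a random variable $Y$ is
\[
D(E\mid Y)=|E|-\HH(\chi_E\mid Y)\ge0.
\]
We write $D(E)$ if there is no conditioning. Note that $D(E)=0$ exactly when $\chi_E$ is uniform on $[r]^E$. We need two forms of Shearer's inequality~\cite{CGFS}.

\begin{lemma}\label{lem:shearer}
Let $E_1,\dots,E_q\subseteq E$ have weights $u_1,\dots,u_q\ge0$, and put $u(e)=\sum_{i:\,e\in E_i}u_i$.
\begin{itemize}
\item[(a)] If $u(e)\ge1$ for all $e\in E$, then $\HH(\chi_E\mid Y)\le\sum_iu_i\HH(\chi_{E_i}\mid Y)$.
\item[(b)] If $u(e)\le\theta$ for all $e\in E$, then $\sum_iu_iD(E_i\mid Y)\le\theta D(E\mid Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Order $E$, and let $h_e\in[0,1]$ be the entropy of $\chi(e)$ given $Y$ and all earlier colors. Then $\HH(\chi_E\mid Y)=\sum_{e\in E}h_e$ and $\HH(\chi_{E_i}\mid Y)\ge\sum_{e\in E_i}h_e$. Both parts follow.
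\end{proof}

We shall also use the following standard fact. Given a family of $i$-subsets of $W$, where $i\le k$, its density inside a random $s$-subset of $W$ has mean equal to its density in $W$ and variance $O_k(1/s)$. We refer to the resulting case of Chebyshev's inequality as \emph{sampling}.

A property of $k$-graphs is \emph{hereditary} if it is inherited by induced subhypergraphs.

\begin{theorem}[R\"odl and Schacht~\cite{RS}]\label{thm:RS}
For every hereditary property and every $\delta>0$ there are $q_0$ and $\beta_0>0$ such that the following holds for large $n$. If at least $\delta\binom nk$ edges must be added to or deleted from an $n$-vertex $k$-graph $H$ to obtain the property, then, for some $q\le q_0$, at least $\beta_0\binom nq$ of the $q$-subsets of $V(H)$ induce a $k$-graph without the property.
\end{theorem}

\subsection{Multipartite hypergraphs}
Let $\J$ be admissible and put $\lambda=p(y)$. By averaging, $b(n)/\binom nk$ decreases to $\lambda$. A partition of an $n$-set is \emph{$\xi$-balanced} if $\bigl||V_i|/n-y_i\bigr|\le\xi$ for all $i$, and \emph{optimal} if $|K_\V|=b(n)$. By compactness, for every $\xi>0$, a partition that is not $\xi$-balanced has $|K_\V|\le b(n)-\Omega_\xi(n^k)$. In particular, optimal partitions are $o(1)$-balanced.

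\begin{lemma}\label{lem:sep}
There is $\beta>0$ with the following property. Let $\V$ and $\W$ be partitions of a large $n$-set, with $|V_i|\ge y_in/2$ for all $i$. If $|K_\V\triangle K_\W|<\beta n^{k-1}$, then $\W$ has the same classes as $\V$, up to order, and $K_\W=K_\V$.
\end{lemma}

\begin{proof}
Let $u\in V_i$ and $u'\in V_{i'}$, where $i\ne i'$. The polynomials $\partial_ip$ and $\partial_{i'}p$ are different, since otherwise $p$ would be constant along a segment through $y$. So there is a type of $(k-1)$-sets $x$, avoiding $u$ and $u'$, for which exactly one of $x\cup\{u\}$ and $x\cup\{u'\}$ is in $K_\V$. There are $\Omega(n^{k-1})$ such sets. If $u$ and $u'$ were in the same class of $\W$, each of them would give a member of $K_\V\triangle K_\W$. For small $\beta$, every class of $\W$ therefore lies in a class of $\V$, so the classes coincide. Now $K_\V\triangle K_\W$ is a union of types, each containing $\Omega(n^k)$ sets, and hence is empty.
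\end{proof}

Suppose that every $K_\V$ is $F$-free. Then $F$ is \emph{degree-stable} if there is $\eps\in(0,1)$ such that, for large $n$, every $F$-free $n$-vertex $k$-graph of minimum degree at least $(\lambda-\eps)\binom{n-1}{k-1}$ is contained in some $K_\V$.

\begin{lemma}\label{lem:degree}
If $F$ is degree-stable, then it is perfectly stable.
\end{lemma}

\begin{proof}
Duplicating a vertex of maximum degree gives
\[
b(i)-b(i-1)\ge\lambda\binom{i-2}{k-1}\ge\Bigl(\lambda-\frac\eps2\Bigr)\binom{i-1}{k-1}
\]
for all $i$ above a large constant $n_1$. Let $G$ be $F$-free. While there are $i>n_1$ vertices, delete a vertex of degree less than $(\lambda-\eps)\binom{i-1}{k-1}$, if one exists. The resulting $k$-graph $G'$, on $n'$ vertices, satisfies
\[
b(n)-|G|\ge b(n')-|G'|+\frac\eps2\left(\binom nk-\binom{n'}k\right).
\]
If $n'>n_1$, then $G'$ is contained in some $K_\V$, so $d(G)\le b(n')-|G'|+\binom nk-\binom{n'}k$. If $n'=n_1$, the right-hand side of the display is $\frac\eps2\binom nk-O(1)$. In both cases $b(n)-|G|\ge\eps\,d(G)/4$ for large $n$.
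\end{proof}

\subsection{From colorings to lists}
Given a set $A$ of vertices, let $H^+$ be the set of edges of $H$ containing $A$, and let $H^-=H\setminus H^+$. We write $\chi^+$ and $\chi^-$ for the corresponding restrictions of a coloring, and $w^+(L)$ for the weight of $L$ on $H^+$.

The next lemma is proved by conditioning on a few variables in order to make the others nearly independent, an idea used in~\cite{KS,RT}. For $A=\emptyset$ it is a version of the template counting obtained from containers in~\cite{FOU}.

\begin{lemma}\label{lem:pin}
Given $k$, $r$, $s\ge k$ and $\gamma>0$, the following holds for large $m$. Let $H$ be a $k$-graph on the disjoint union $A\cup W$, where $|A|=j\in\{0,\dots,k\}$ and $|W|=m$. Let $\chi$ be a random valid coloring of $H$ with $D(H^-)=0$. Then there is a random pair $(S,L)$, where $S$ is a uniform $s$-subset of $W$ and $L$ is a list assignment of $H[A\cup S]$ with $L(e)=[r]$ for $e\in H^-$, such that $L$ is safe with probability at least $1-\gamma$ and
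\[
\frac{\E\,w^+(L)}{\binom s{k-j}}\ge\frac{\HH(\chi^+\mid\chi^-)}{\binom m{k-j}}-\gamma.
\]
\end{lemma}

\begin{proof}
Choose $\eta\le1/r$ small, then $M$ large, then $m$ large. For a $(k-j)$-set $x\subseteq W$, let $X_x=\chi(A\cup x)$ if $A\cup x\in H$, and let $X_x$ be constant otherwise. For $T\subseteq W$, let $Y_T$ be the restriction of $\chi$ to the edges meeting $T$. Let $a(t)$ be the average of $\HH(X_x\mid Y_T)$ over disjoint $x$ and $T$ with $|T|=t$. This is a nonincreasing function with values in $[0,1]$. So there is $t\le Ms$ with $a(t)-a(t+s)\le1/M$.

Choose disjoint sets $T,S\subseteq W$ of sizes $t$ and $s$ at random, and reveal $Y_T$. For each edge $A\cup x$ with $x\subseteq S$, let $L(A\cup x)$ consist of the colors whose conditional probability is at least $\eta$. As $\eta$ is small, the conditional distribution of $X_x$ has entropy at most $\log|L(A\cup x)|+\gamma/2$. For every $T$ we have
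\[
\HH(\chi^+\mid\chi^-)\le|\{e\in H^+: e\cap T\ne\emptyset\}|+\sum_{x\subseteq W\setminus T}\HH(X_x\mid Y_T).
\]
The first term is $O(1/m)\binom m{k-j}$. Averaging over $T$ gives the required bound on $\E\,w^+(L)$.

It remains to show that $L$ is usually safe. Let $Z$ be the set of edges of $H^-$ inside $A\cup S$. Given $Y_T$, let $\mu$ be the law of $\chi$ on $H[A\cup S]$. Let $\nu$ be the product of the uniform law on $[r]^Z$ and of the conditional laws of the $X_x$, $x\subseteq S$. Each edge of $Z$ has more than $k-j$ vertices in $S$. Hence every edge of $H[A\cup S]$ other than $A\cup x$ meets $S\setminus x$. By the chain rule, the relative entropy of $\mu$ with respect to $\nu$, averaged over $Y_T$, is at most
\begin{equation}\label{eq:KL}
D(Z\mid Y_T)+\sum_{x\subseteq S}\bigl(\HH(X_x\mid Y_T)-\HH(X_x\mid Y_{T\cup(S\setminus x)})\bigr).
\end{equation}
The sum has expectation at most $2^s/M$.

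For the first term, let $E$ be the set of edges of $H^-$ that miss $T$. Since $\chi^-$ is uniform, $\chi_E$ is uniform and independent of the colors of the other edges of $H^-$. The rest of $Y_T$ has entropy at most $|H^+|$, so $D(E\mid Y_T)\le m^{k-j}$. An edge of $E$ lies in $Z$ with probability $O(m^{-(k-j+1)})$. Lemma~\ref{lem:shearer}(b) shows that the first term of~\eqref{eq:KL} has expectation $O(1/m)$.

If $L$ is not safe, then some coloring from the lists lies outside the support of $\mu$. Its $\nu$-probability is at least $\eta'=\eta^{2^{s+k}}$, so the relative entropy is at least $-\log(1-\eta')$. By Markov's inequality, this has probability at most $\gamma$ when $M$ and $m$ are large.
\end{proof}

\section{A stability result for list assignments}\label{sec:lists}

In this section and the next, $F$ is perfectly stable with respect to $\J$. In particular, $\ex(s,F)=b(s)$ for large $s$. We first show that a nearly extremal $k$-graph has few non-edges whose addition creates no copy of $F$.

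\begin{lemma}\label{lem:sat}
There is $C\ge1$ such that the following holds for large $s$. Let $G\subseteq H$ be $k$-graphs on the same $s$ vertices, and suppose that $G\cup\{e\}$ is $F$-free for every $e\in H$. Then $d(H)$ and $|H\setminus G|$ are at most $C(b(s)-|G|)$.
\end{lemma}

\begin{proof}
Put $g=b(s)-|G|$. As $G$ is $F$-free, there is $K=K_\V$ with $|G\triangle K|\le g/\alpha$. If $|V_i|<y_is/2$ for some $i$, then $b(s)-|K|=\Omega(s^k)$. Since $b(s)-|K|\le g+g/\alpha$, we get $g=\Omega(s^k)$, and the lemma is trivial. So assume that $|V_i|\ge y_is/2$ for all $i$.

Let $I\notin\J$ be a type of $k$-sets. Adding a set of type $I$ to $K_\W$, where $\W$ is a large optimal partition, creates a copy of $F$. Hence $V(F)$ has a partition in which one edge $f_I$ has type $I$ and all other edges have types in $\J$.

Let $e\in H\setminus K$ have type $I$. Map $f_I$ onto $e$, respecting classes, and extend this to a uniformly random class-respecting injection of $V(F)$. The other edges of $F$ land in $K$. Since $G\cup\{e\}$ is $F$-free, one of them lands in $K\setminus G$. A given set $f$ is the image of an edge with probability $O(s^{-|f\setminus e|})$, so
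\[
1\le\sum_{f\in K\setminus G}O\bigl(s^{-|f\setminus e|}\bigr).
\]
For fixed $f$ there are $O(s^i)$ sets $e$ with $|f\setminus e|=i$. Summing over $e$ gives $|H\setminus K|=O(|K\setminus G|)=O(g)$. Both $H\triangle K$ and $H\setminus G$ lie in $(H\setminus K)\cup(K\setminus G)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lists}
Let $r_0=|F|^{2C}$. In each of the cases of Theorem~\ref{thm:main} there is $\alpha_1\in(0,1)$ such that, for large $s$, every safe list assignment $L$ of an $s$-vertex $k$-graph $H$ satisfies
\[
w(L)\le b(s)-\alpha_1d(H).
\]
\end{lemma}

\begin{proof}
In each case we find $G$ as in Lemma~\ref{lem:sat} with $w(L)\le b(s)-(b(s)-|G|)/19$. Then we may take $\alpha_1=1/(19C)$.

(a) Let $G$ consist of the edges with $|L(e)|\ge|F|$. A copy of $F$ in $G\cup\{e\}$ could be given distinct colors greedily, starting with $e$ if it is used. So there is no such copy. By Lemma~\ref{lem:sat},
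\[
w(L)\le|G|+|H\setminus G|\log|F|\le|G|+\tfrac12\bigl(b(s)-|G|\bigr).
\]

(b) Let $G$ consist of the edges with $L(e)=[2]$, so that $w(L)=|G|$. A copy of $F$ in $G\cup\{e\}$ could be colored according to $P$, whichever color is available on $e$. So there is no such copy.

(c) Let $G$ consist of the edges with $L(e)=[3]$. As in~\cite{ABKS}, we use that the edges whose lists contain a given color form an $F$-free $k$-graph. Thus $G\cup\{e\}$ is $F$-free for $e\in H$, and $\sum_e|L(e)|\le3b(s)$. The quantity $19\log_3i-6i$ equals $1$ for $i=3$ and is negative for $i\in\{1,2\}$, as $2^{19}<3^{12}$. Therefore $|G|\ge19w(L)-18b(s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix one of the three cases, and write $c(H)=c_{r,(F,P)}(H)$. We begin with hypergraphs that are far from every $K_\V$.

\begin{lemma}\label{lem:global}
For every $\delta>0$ there is $\kappa>0$ such that, for large $n$, every $n$-vertex $H$ with $d(H)\ge\delta\binom nk$ satisfies $c(H)\le r^{b(n)-\kappa\binom nk}$.
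\end{lemma}

\begin{proof}
Being of the form $K_\V$ is a hereditary property. Let $q\le q_0$ and $\beta_0$ come from Theorem~\ref{thm:RS}, and let $S$ be a random set of $s\ge q_0$ vertices. If $\W$ attains $d(H[S])$, then every $q$-subset of $S$ without the property contains a member of $H[S]\triangle K_\W$. Hence $\E\,d(H[S])\ge2^{-q_0}\beta_0\binom sk$.

We may assume that $c(H)>0$. Apply Lemma~\ref{lem:pin} with $A=\emptyset$ to a uniformly random valid coloring. Together with Lemma~\ref{lem:lists}, it gives
\[
\frac{\log c(H)}{\binom nk}\le\frac{b(s)}{\binom sk}-2^{-q_0}\alpha_1\beta_0+3\gamma.
\]
Now take $s$ large and $\gamma$ small, and use $b(s)/\binom sk\to\lambda\le b(n)/\binom nk$.
\end{proof}

Next we consider hypergraphs that differ from $K_\V$ only in the link of one set. Let $H$ have $n$ vertices and let $|A|=j\in[k]$. We say that $H$ is \emph{$\delta$-far from $\V$ at $A$} if at least $\delta\binom{n-j}{k-j}$ members of $H\triangle K_\V$ contain $A$. When $j=1$, we require this also for each partition obtained from $\V$ by moving the vertex of $A$ to another class.

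\begin{lemma}\label{lem:local}
For all $j\in[k]$ and $\delta>0$ there are $\kappa,\xi\in(0,1)$ such that, for every large $m$, there is $C_m\ge1$ with the following property. Let $H$ be a $k$-graph on $A\cup W$, where $|A|=j$ and $|W|=m$. Let $\V$ be a $\xi$-balanced partition of $A\cup W$ and put $K=K_\V$. If $H^-=K^-$ and $H$ is $\delta$-far from $\V$ at $A$, then every random valid coloring $\chi$ of $H$ satisfies
\begin{equation}\label{eq:local}
\HH(\chi^+\mid\chi^-)\le|K^+|-\kappa\binom m{k-j}+C_mD(H^-).
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=\alpha_1\min\{\beta,\delta,1\}/4$, with $\beta$ from Lemma~\ref{lem:sep}. Suppose first that $D(H^-)=0$. We prove~\eqref{eq:local} with $2\kappa$ in place of $\kappa$. Let $s$ be large, let $\gamma=\xi=1/s$, and let $m$ be large in terms of $s$. The terms $o(1)$ below tend to zero as $s\to\infty$, uniformly in $H$, $\V$ and $m$.

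Take $(S,L)$ from Lemma~\ref{lem:pin}. By that lemma and sampling, the following hold with probability $1-o(1)$:
\begin{itemize}
\item $L$ is safe;
\item the partition induced on $A\cup S$ is $o(1)$-balanced, and $H[A\cup S]$ is $(\delta-o(1))$-far from it at $A$;
\item $K^+$ has $(\rho+o(1))\binom s{k-j}$ edges inside $A\cup S$, where $\rho=|K^+|/\binom m{k-j}$.
\end{itemize}
Fix such an outcome. Optimal partitions are also $o(1)$-balanced. So we may delete $o(s)$ vertices from $S$ to obtain $S'$ such that $\V$ induces an optimal partition of $A\cup S'$. This deletes only $o(1)\binom s{k-j}$ of the $k$-sets containing $A$. Let $H'$, $K'$ and $L'$ be the restrictions to $A\cup S'$. We claim that
\begin{equation}\label{eq:dist}
d(H')\ge\bigl(\min\{\beta,\delta\}-o(1)\bigr)\binom s{k-j}.
\end{equation}

Let $\W$ attain $d(H')$. If $j\ge2$, then $|H'\triangle K'|\le s^{k-2}$, so $|K_\W\triangle K'|\le2s^{k-2}$. Lemma~\ref{lem:sep} gives $K_\W=K'$, and~\eqref{eq:dist} follows. If $j=1$, apply Lemma~\ref{lem:sep} on $S'$, where $H'$ and $K'$ agree. Either $H'$ and $K_\W$ differ in at least $\beta|S'|^{k-1}$ subsets of $S'$, or $K_\W$ arises from $\V$ by placing the vertex of $A$ in some class. Again~\eqref{eq:dist} follows.

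All edges of $(H')^-=(K')^-$ have list $[r]$, and $|K'|=b(|A\cup S'|)$. So Lemma~\ref{lem:lists} gives $w^+(L')\le|(K')^+|-\alpha_1d(H')$. Thus, with probability $1-o(1)$,
\[
w^+(L)\le(\rho-4\kappa+o(1))\binom s{k-j}.
\]
As $w^+(L)\le\binom s{k-j}$ always, Lemma~\ref{lem:pin} yields $\HH(\chi^+\mid\chi^-)\le(\rho-2\kappa)\binom m{k-j}$ for a large fixed $s$.

For general $\chi$, fix $m$. There are finitely many choices of $H$ and $\V$, and for each of them the distributions on valid colorings form a compact set. Consider the closed subset on which $\HH(\chi^+\mid\chi^-)\ge|K^+|-\kappa\binom m{k-j}$. By the first part, the continuous function $D(H^-)$ does not vanish on it, so it is bounded away from zero there. Hence~\eqref{eq:local} holds if $C_m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ is $F$-free, then $c_{r,(F,P)}(H)=r^{|H|}$, which gives the converse statement. Also, \eqref{eq:main} shows that $c(H)\ge r^{b(n)}$ only if $H=K_\V$ for an optimal $\V$. So it suffices to prove~\eqref{eq:main}.

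We choose constants from the top down, starting with $\delta_k=1$ and $\theta_k=1/2$. For $j=k,\dots,1$, Lemma~\ref{lem:local} with $\delta=\delta_j/2$ gives $\kappa_j$ and $\xi_j$. By sampling, we may choose $m_j\ge k$ so large that the lemma applies with $m=m_j$ and the following holds.
\begin{itemize}
\item[$(*)$] Let $\V$ be a $(\xi_j/2)$-balanced partition of a large $k$-graph $H$ that is $\delta_j$-far from $\V$ at a $j$-set $A$. Let $W$ be a random $m_j$-subset of $V(H)\setminus A$. With probability at least $1-\kappa_j/16$, the partition induced on $A\cup W$ is $\xi_j$-balanced and $H[A\cup W]$ is $(\delta_j/2)$-far from it at $A$.
\end{itemize}
Let $C^{(j)}$ be the constant given by Lemma~\ref{lem:local} for $m_j$. Choose $0<\theta_{j-1}\le\theta_j$ with
\begin{equation}\label{eq:theta}
k2^k(2m_j)^k\theta_{j-1}\le\min\{\kappa_j/16,\,1/C^{(j)}\},
\end{equation}
and put $\delta_{j-1}=\theta_{j-1}\delta_j$. We take $\theta_0$ so small that, for large $n$, a partition that fails to be $(\xi_j/2)$-balanced for some $j$ has $|K_\V|\le b(n)-2\delta_0\binom nk$.

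Let $n$ be large and let $H$ have $n$ vertices, with $c(H)>0$. By Lemma~\ref{lem:global}, we may assume that $d(H)<\delta_0\binom nk$. Let $\V$ attain $d(H)$, and put $K=K_\V$. We may assume that $\V$ is $(\xi_j/2)$-balanced for every $j$, since otherwise $\log c(H)\le|H|\le b(n)-d(H)$.

Put $N_j=\binom{n-j}{k-j}$. Call a $j$-set \emph{heavy} if it lies in at least $\delta_jN_j$ members of $H\triangle K$. The empty set is not heavy, and every member of $H\triangle K$ is heavy. Let $\A$ be the family of inclusion-minimal heavy sets, and let $R$ be the family of $k$-sets containing a member of $\A$. Then $H\triangle K\subseteq R$, so
\begin{equation}\label{eq:cover}
O:=H\setminus R=K\setminus R\qquad\text{and}\qquad d(H)\le\sum_{A\in\A}N_{|A|}.
\end{equation}
For $A\in\A$, the $k$-graph $H$ is $\delta_{|A|}$-far from $\V$ at $A$. When $|A|=1$, this uses the fact that moving a vertex cannot decrease $|H\triangle K|$.

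If an $i$-set $B$ is not heavy and $i<j$, then double counting shows that the number of heavy $j$-sets containing $B$ is at most
\begin{equation}\label{eq:spread}
\frac{\delta_iN_i}{\delta_jN_j}\binom{k-i}{j-i}=\frac{\delta_i}{\delta_j}\binom{n-i}{j-i}\le\theta_in^{j-i}.
\end{equation}

For $A\in\A$, let $W_A$ be a random $m_{|A|}$-subset of $V(H)\setminus A$. The next claim says that the links of different members of $\A$ hardly interact, and that no edge of $O$ is sampled too often.

\begin{claim}\label{cl:spread}
Let $j\in[k]$.
\begin{itemize}
\item[(a)] If $A\in\A$ has size $j$, then $A\cup W_A$ contains another member of $\A$ with probability at most $\kappa_j/16$.
\item[(b)] For every $f\in O$ we have $\sum_{A\in\A,\,|A|=j}C^{(j)}N_j\,\mathbb P(f\subseteq A\cup W_A)\le1/k$.
\end{itemize}
\end{claim}

\begin{proof}
A given set of $t$ vertices outside $A$ lies in $W_A$ with probability at most $(2m_j/n)^t$.

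(a) If $A'\in\A\setminus\{A\}$, then $B=A\cap A'$ is a proper subset of both $A$ and $A'$, so it is not heavy. Fix $B$, of size $i<j$, and fix $j'=|A'|$. By~\eqref{eq:spread}, the expected number of such $A'$ inside $A\cup W_A$ is at most
\[
\theta_in^{j'-i}(2m_j/n)^{j'-i}\le\theta_{j-1}(2m_j)^k.
\]
There are at most $k2^k$ choices of $B$ and $j'$, so~\eqref{eq:theta} applies.

(b) As $f\notin R$, no subset of $f$ is heavy. So $B=A\cap f$ is not heavy and has size $i<j$. For fixed $B$, by~\eqref{eq:spread}, the sum of $N_j\,\mathbb P(f\subseteq A\cup W_A)$ over the corresponding sets $A$ is at most
\[
\theta_in^{j-i}\cdot n^{k-j}\cdot(2m_j/n)^{k-i}\le\theta_{j-1}(2m_j)^k.
\]
There are at most $2^k$ choices of $B$, and we use~\eqref{eq:theta} again.
\end{proof}

Let $\chi$ be a uniformly random valid coloring of $H$. Fix $A\in\A$ of size $j$. Let $H_A$ and $K_A$ be the sets of edges of $H$ and $K$ containing $A$, and let $M_j=\binom{m_j}{k-j}$. Call $W_A$ \emph{good} if it satisfies the conclusion of $(*)$ and $A\cup W_A$ contains no other member of $\A$. This fails with probability at most $\kappa_j/8$.

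If $W_A$ is good, let $Z_A$ be the set of edges of $H[A\cup W_A]$ that do not contain $A$. Otherwise put $Z_A=\emptyset$. In the good case, every $k$-subset of $A\cup W_A$ that does not contain $A$ lies outside $R$. So $Z_A\subseteq O$, and Lemma~\ref{lem:local} applies to $H[A\cup W_A]$. Conditioning on all of $\chi_O$ can only reduce entropy, so
\[
\HH\bigl(\chi_{H_A[A\cup W_A]}\mid\chi_O\bigr)\le|K_A[A\cup W_A]|-\kappa_jM_j+C^{(j)}D(Z_A).
\]
If $W_A$ is not good, the left-hand side is at most $M_j$, so the same bound holds after adding $2M_j$.

A $k$-set containing $A$ lies in $A\cup W_A$ with probability $M_j/N_j$. Taking expectations and using Lemma~\ref{lem:shearer}(a), we obtain
\begin{equation}\label{eq:link}
\HH(\chi_{H_A}\mid\chi_O)\le|K_A|-\tfrac34\kappa_jN_j+C^{(j)}N_j\,\E D(Z_A).
\end{equation}

We now sum~\eqref{eq:link} over $A\in\A$. By Claim~\ref{cl:spread}(b) and Lemma~\ref{lem:shearer}(b), the last terms add up to at most $D(O)$. By Claim~\ref{cl:spread}(a), at most $\kappa_jN_j/16$ of the $k$-sets containing $A$ contain another member of $\A$. Hence
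\[
\sum_{A\in\A}|K_A|\le|K\cap R|+\frac1{16}\sum_{A\in\A}\kappa_{|A|}N_{|A|}.
\]
Finally, $\HH(\chi_O)=|K\setminus R|-D(O)$ by~\eqref{eq:cover}. The two terms $D(O)$ cancel, and
\[
\log c(H)=\HH(\chi)\le\HH(\chi_O)+\sum_{A\in\A}\HH(\chi_{H_A}\mid\chi_O)\le|K|-\frac12\sum_{A\in\A}\kappa_{|A|}N_{|A|}.
\]
By~\eqref{eq:cover}, this is at most $b(n)-\frac12(\min_j\kappa_j)\,d(H)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The following are degree-stable with respect to the stated types~\cite[Table~1]{HLZ}:
\begin{itemize}
\item color-critical graphs of chromatic number $\ell+1>k$ and their expansions, with all $0$--$1$ vectors;
\item the Fano plane, with $(2,1)$ and $(1,2)$;
\item the $4$-graph $\{1234,1235,1236,4567\}$, with $(2,2)$;
\item $T_3$ and $T_4$, with $(1,\dots,1)$.
\end{itemize}
So they are perfectly stable by Lemma~\ref{lem:degree}. Norin and Yepremyan~\cite{NY} proved that $T_5$ and $T_6$ are perfectly stable with respect to the incidence vectors of the Steiner systems $S(4,5,11)$ and $S(5,6,12)$. In all these cases the uniform vector is the only maximum point of $p$.
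\end{proof}

\section{Proof of Theorem~\ref{thm:simplex}}\label{sec:simplex}

The lower bounds come from~\eqref{eq:trivial} and, in (c), from coloring $K_n^{(k)}$ with two colors. For the upper bounds, let $w(s)$ be the largest weight of a safe list assignment on $s$ vertices. Lemma~\ref{lem:pin} with $A=\emptyset$ gives, for every fixed $s$,
\begin{equation}\label{eq:reduce}
\limsup_{n\to\infty}\frac{\log c_{r,F^R}(n)}{\binom nk}\le\frac{w(s)}{\binom sk}.
\end{equation}

Fix a safe list assignment $L$ on $s$ vertices. Let $G$ be the set of edges with $|L(e)|\ge|F|$. Let $B_i$ be the set of edges with $|L(e)|=i$, and put $B=\bigcup_{2\le i<|F|}B_i$. Edges with a single color have weight zero. We shall add a random part of $B$ to $G$ without creating a copy of $F$. This bounds $w(L)$ in terms of $\ex(s,F)$, whatever its value is.

\begin{proof}[Proof of (a)]
Every copy of $F$ in $G\cup B$ has at least three edges in $B$. Otherwise we could give distinct colors to its edges in $B$ and finish greedily. Split the vertices into $k$ classes at random, and let $R$ consist of the $k$-sets meeting every class. Any $k+1$ vertices span at most two edges of $R$, so $G\cup(B\cap R)$ is $F$-free. Taking expectations,
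\[
|G|+\frac{k!}{k^k}|B|\le\ex(s,F).
\]
As $\log_rk\le k!/k^k$, we get $w(L)\le\ex(s,F)$. Now let $s\to\infty$ in~\eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of (b)]
Consider a tetrahedron in $G\cup B$, with list sizes $2\le l_1\le\dots\le l_4$. Since greedy coloring must fail, $l_3\le2$ or $l_4\le3$. That is, it has three edges in $B_2$ or no edge in $G$. Hence, if $R'\subseteq R$, where $R$ is $K_4^{(3)}$-free and $R'$ is $K_4^-$-free, then
\[
G\cup(B_3\cap R)\cup(B_2\cap R')
\]
is $K_4^{(3)}$-free. We use two random choices of $(R,R')$.

For the first, give each vertex a random label in $\mathbb Z_3\times\mathbb Z_2$. Let $R$ consist of the triples whose first coordinates are $0,1,2$ or $i,i,i+1$ for some $i$. This is Tur\'an's $K_4^{(3)}$-free construction. Let $R'\subseteq R$ consist of the triples labeled
\[
\{(0,a_0),(1,a_1),(2,a_2)\}\ \text{ with }a_0+a_1+a_2=0,\qquad\text{or}\qquad\{(i,0),(i,1),(i+1,a)\}.
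\]
These ten triples of labels form the six-vertex $3$-graph used by Frankl and F\"uredi~\cite{FF}. The link of every label is a $5$-cycle, so all links in $R'$ are triangle-free and $R'$ is $K_4^-$-free. A given triple lies in $R$ with probability $5/9$ and in $R'$ with probability $5/18$.

For the second, let $R=R'$ be a randomly permuted $K_4^-$-extremal $3$-graph. Its density is at least $\pi(K_4^-)\ge2/7$, by~\cite{FF}.

Use the first choice with probability $2/3$ and the second with probability $1/3$. Then
\[
|G|+\tfrac{88}{189}|B_3|+\tfrac{53}{189}|B_2|\le\ex(s,F).
\]
Since $\log_{12}3<0.443<\frac{88}{189}$ and $\log_{12}2<0.279<\frac{53}{189}$, we have $w(L)\le\ex(s,F)$ for all $r\ge12$.
\end{proof}

\begin{proof}[Proof of (c)]
Write $\pi=\pi(F)$ and $\theta=\log_r2$. Here $B=B_2$, so $w(L)\le|G|+\theta|B|$. Lists of sizes at least $2,2,3$ admit distinct colors, so every copy of $F$ in $G\cup B$ lies in $B$. If $R$ is a randomly permuted $F$-extremal $k$-graph, then $G\cup(B\cap R)$ is $F$-free. Hence
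\[
|G|+\pi|B|\le\ex(s,F),\qquad\text{and also}\qquad|G|+|B|\le\binom sk.
\]
If $\theta\le\pi$, the first inequality gives $w(L)\le\ex(s,F)$. If $\theta>\pi$, a convex combination of the two gives $w(L)\le(\theta+o(1))\binom sk$. The formula now follows from~\eqref{eq:reduce}. For $K_4^-$, we have $2/7\le\pi\le0.2871$ by~\cite{BT,FF}, while $\log_{12}2<2/7$ and $\log_{11}2>0.289$.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

The first construction gives a few colors to the edges outside an extremal hypergraph. For graphs, templates of this kind also appear in~\cite{CLZ}.

\begin{proposition}\label{prop:one}
For every $k\ge2$ there is a connected linear $k$-graph $F$ with $\pi(F)>0$ such that $c_{r,F^R}(n)\ge2^{\Omega(n^k)}r^{\ex(n,F)}$ for every fixed $r\ge2$.
\end{proposition}

\begin{proof}
Let $F_0$ be the expansion of the complete graph on $k+1$ vertices, so that $0<\pi(F_0)<1$. Let $F$ consist of three copies of $F_0$ glued at the same vertex. Then $F$ lies in a blow-up of $F_0$, so $\pi(F)=\pi(F_0)$. Color an $F_0$-extremal subhypergraph of $K_n^{(k)}$ arbitrarily, and use colors $1$ and $2$ on the other edges. Every copy of $F$ has at least three edges of the second kind, so it is not rainbow. This gives $r^{\ex(n,F_0)}2^{\binom nk-\ex(n,F_0)}$ colorings.
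\end{proof}

\begin{proposition}\label{prop:two}
There are a forest $F$ and a pattern $P$ with three classes such that, for large $n$, deleting an edge from $K_n$ multiplies $c_{3,(F,P)}$ by at least $(3/2)^nn^{-O(1)}$.
\end{proposition}

\begin{proof}
Let $F$ consist of an edge $xy$, six pendant edges at each of $x$ and $y$, and three isolated edges. The first class of $P$ consists of the isolated edges. The second has three pendant edges at $x$ and three at $y$. The third has the other seven edges.

In $K_n-uv$, consider the colorings that use color $3$ only on edges meeting $\{u,v\}$. Color $3$ contains no matching of size three, so it cannot form the first class. If it formed another class, then $\{x,y\}=\{u,v\}$, which is not an edge. So all these colorings are valid, and
\[
c_{3,(F,P)}(K_n-uv)\ge2^{\binom{n-2}2}9^{n-2}=\Omega\bigl(2^{\binom n2}(9/4)^n\bigr).
\]

Now take a valid coloring of $K_n$. Call a color \emph{frequent} at a vertex if it occurs there at least $14$ times. Call it \emph{large} if it contains a matching of size $17$; otherwise its edges are covered by $32$ vertices. Greedy embedding shows the following.
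\begin{itemize}
\item[$(\dagger)$] If an edge has color $a$, and both $a$ and some $a'\ne a$ are frequent at both of its ends, then the third color is not large.
\end{itemize}

There are $2^{O(n)}$ colorings with at most one large color. Suppose that all three colors are large. Specify the frequent colors at each vertex, and the $O(n)$ edges whose color is infrequent at one of their ends, together with their colors. By $(\dagger)$, each remaining edge has only one color that is frequent at both ends. So there are $2^{O(n\log n)}$ such colorings.

Finally, suppose that exactly two colors are large, say $1$ and $2$, and let $X$ be a set of $32$ vertices covering color $3$. At most one vertex has three frequent colors. Indeed, for an edge between two such vertices we could apply $(\dagger)$ with $3\in\{a,a'\}$. The edges at a vertex with an infrequent color can be colored in at most $n^{O(1)}2^n$ ways. So this case contributes at most
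\[
n^{O(1)}2^{\binom{n-32}2}2^{31n}3^n=n^{O(1)}2^{\binom n2}(3/2)^n
\]
colorings, and the proposition follows.
\end{proof}

\section{Final remarks and open problems}

The value of $r_0$ in Theorem~\ref{thm:main} is used only in Lemma~\ref{lem:lists}. The argument of Section~\ref{sec:main} proves~\eqref{eq:main} for every pair $(r,P)$ that satisfies the conclusion of that lemma. So the search for the best $r_0$ is essentially a weighted Tur\'an problem. We have not tried to obtain a reasonable bound on $n_0$.

For the tetrahedron, Razborov's bound $\pi(K_4^{(3)})\le0.5617$~\cite{Raz} shows that coloring $K_n^{(3)}$ with three colors beats~\eqref{eq:trivial} exponentially for $3\le r\le7$. The cases $8\le r\le11$ remain open.

We do not know whether the error term in Theorem~\ref{thm:simplex}(b) can be removed. A $3$-graph with $\ex(n,K_4^{(3)})+1$ edges and exactly one tetrahedron would have more than $r^{\ex(n,K_4^{(3)})}$ valid colorings. So an exact result would also prove that this many edges force two tetrahedra.

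It is natural to ask whether Theorem~\ref{thm:simplex}(a) extends to all $K_t^{(k)}$. By the construction in Proposition~\ref{prop:one}, this would imply that the $k$-graphs in which every $t$-set misses at least three edges have density bounded away from $\pi(K_t^{(k)})$. We do not know how to prove even this in general.

\end{document}
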